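# Exponentially small perturbations of reflectionless Jacobi matrices with finitely or infinitely many gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozhan characterized exponentially small perturbations of periodic Jacobi matrices with all gaps open by a continuation property of the $m$-function. He left the closed gap and almost periodic cases open. We prove the characterization, with the exact rate, for every finite gap set. We extend it to sets with infinitely many gaps, including all homogeneous and all Parreau–Widom sets. We also determine exactly which compact sets of positive length admit this characterization. For weakly homogeneous sets we describe the spectral measures explicitly.

## 1. Introduction

### 1.1. Setting

Let $J$ be a bounded Jacobi matrix on $\ell^2(\mathbb N)$ with coefficients $a_n>0$ and $b_n\in\mathbb R$. Let $\mu$ be its spectral measure for $\delta_1$, let $w=d\mu/dx$, and let $m(z)=\int(x-z)^{-1}d\mu(x)$.

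Throughout, $E\subset\mathbb R$ is compact with Lebesgue measure $|E|>0$. If $\rho_E$ is its equilibrium measure, its Green function is
$$G(z)=G_E(z)=\int\log|z-x|\,d\rho_E(x)-\log\operatorname{cap}E .$$
Put $U_r=\{G<r\}$, so that $U_\infty=\mathbb C$. Put $r_E=\max_EG$. Then $U_r$ is an open neighbourhood of $E$ for $r>r_E$, and $r_E=0$ exactly when $E$ is regular for the Dirichlet problem.

For a two-sided Jacobi matrix $J^\circ$, let $m_+$ and $m_-$ be the $m$-functions of its restrictions $J_+^\circ$ to $n\ge1$ and $J^\circ_-$ to $n\le0$. Let $\mathcal T_E$ be the set of $J^\circ$ with $\sigma(J^\circ)\subset E$ that are *reflectionless* on $E$:
$$(a_0^\circ)^2\,m_-(x+i0)\,\overline{m_+(x+i0)}=1\quad\text{for a.e. }x\in E.$$
Equivalently, all diagonal Green functions of $J^\circ$ are purely imaginary a.e. on $E$ (see [JLP]). The set $\mathcal T_E$ is shift invariant and nonempty [PR2, §2]. For a finite gap set it is the isospectral torus.

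We study the following property.

**$(P_r)$** There is $J^\circ\in\mathcal T_E$ such that
$$\limsup_{n\to\infty}\big(|a_n-a_n^\circ|+|b_n-b_n^\circ|\big)^{1/2n}\le e^{-r}.$$

### 1.2. Previous results

- For an interval, $(P_r)$ was characterized by Damanik and Simon [DS], following Geronimo [Ge]. The $m$-function form is in [K1].
- For the spectrum of a periodic matrix with all gaps open, Kozhan characterized $(P_r)$ in terms of $m$ in [K2] and in terms of $\mu$ in [K3]. The proofs rely on the magic formula of [DKS]. Both papers leave the other finite gap sets as an open problem.
- For general finite gap sets, Kozhan [K4] characterized the *finite range* perturbations. Riemann–Hilbert methods give asymptotics with geometrically small errors for certain analytic weights; see for example [Y].
- For homogeneous sets, $\mathcal T_E$ was described in [SY]. Convergence to an element of $\mathcal T_E$, without a rate, holds in the Szegő class [PY].

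To my knowledge, no characterization of $(P_r)$ was known beyond the periodic case with all gaps open.

### 1.3. New results

If $E$ is a Cantor set, there is no interval through which to continue $m$. We therefore match the two sheets by their boundary values.

Call a function *real* if $f(\bar z)=\overline{f(z)}$. All open sets below are symmetric about $\mathbb R$. An inequality holds *near $E$* if it holds on $V\cap\mathbb C_+$ for some open $V\supset E$.

**Definition.** Suppose $\sigma_{\rm ess}(J)\subset E$, and let $U\supset E$ be open. A real holomorphic map $m^\sharp:U\setminus E\to\mathbb C\cup\{\infty\}$ is an *admissible continuation* of $m$ to $U$ if the following hold.

- **(A1)** $m^\sharp(x+i0)=m(x-i0)$ for a.e. $x\in E$.
- **(A2)** $m^\sharp(z)\ne m(z)$ for all $z\in U\setminus E$. In particular, there are no common poles.
- **(A3)** $\operatorname{Im}M$ is bounded below near $E$, where
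$$F=\frac1{m^\sharp-m},\qquad M=F\begin{pmatrix}1&-\frac12(m+m^\sharp)\\-\frac12(m+m^\sharp)&mm^\sharp\end{pmatrix}.$$

The spectral counterpart of $(P_r)$ is:

**$(M_r)$** $\sigma_{\rm ess}(J)\subset E$, and $m$ has an admissible continuation to $U_r$.

Call $E$ *thick* if $\operatorname{cap}(E\setminus Z)=\operatorname{cap}E$ for every Borel set $Z$ with $|Z|=0$. Here the capacity of a Borel set is the supremum of the capacities of its compact subsets. Thickness is Ullman's condition for Lebesgue measure on $E$ (see [ST]).

If $\rho_E$ is absolutely continuous, then $E$ is thick. Indeed, the energies of the normalized restrictions of $\rho_E$ to compact subsets of $E\setminus Z$ of nearly full mass tend to the energy of $\rho_E$. In particular, every Parreau–Widom set is thick and has $r_E=0$ (see [Ch] for these sets).

**Theorem 1.** *Let $r_E<r\le\infty$.*

1. *If $E$ is thick, then $(P_r)\Leftrightarrow(M_r)$.*
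2. *For every $E$, $(M_r)\Rightarrow(P_r)$ and $(P_\infty)\Leftrightarrow(M_\infty)$.*
3. *For every $E$, the coefficients of $J$ eventually equal those of an element of $\mathcal T_E$ if and only if $(M_\infty)$ holds with $F$ of polynomial growth at infinity.*

**Theorem 2.** *If $E$ is not thick, then for every sufficiently large finite $r$ there is a $J$ that satisfies $(P_r)$ but not $(M_r)$. Thus the equivalence holds for all $r>r_E$ if and only if $E$ is thick.*

Following [PR1], call $E$ *weakly homogeneous* if
$$\limsup_{h\downarrow0}h^{-1}|E\cap(x-h,x+h)|>0\quad\text{for every }x\in E.$$
Finite gap sets and homogeneous Cantor sets are examples.

**Theorem 3.** *Let $E$ be weakly homogeneous. Then $E$ is thick and $r_E=0$. In the definition of admissibility, (A3) may be replaced by*

- **(A3′)** *$\operatorname{Im}m^\sharp<0$ near $E$.*

*Moreover, for $0<r\le\infty$, $(P_r)$ holds if and only if the following three conditions hold.*

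- **(S1)** *$d\mu=w1_E\,dx+\sum_\lambda\mu_\lambda\delta_\lambda$, where the mass points $\lambda$ lie outside $E$ and can accumulate only on $E$.*
- **(S2)** *$1/w\in L^1(E)$, and there is a real holomorphic function $h$ on $U_r$ such that*
$$h(x)=\frac1{2\pi^2}\,\mathrm{p.v.}\!\int_E\frac{dy}{w(y)(y-x)}\quad\text{for a.e. }x\in E.$$
- **(S3)** *The function $F(z)=\frac1{2\pi^2}\int_E\frac{dy}{w(y)(y-z)}-h(z)$ satisfies $F(\lambda)=0$ and $F'(\lambda)=1/\mu_\lambda$ at each mass point $\lambda\in U_r$.*

Now let $E$ be a finite union of nondegenerate closed intervals, called bands. Let $\pi:\mathcal S\to\mathbb C\cup\{\infty\}$ be the two-sheeted surface branched at the band edges, and let $\tau$ interchange the sheets. Let $\mathcal S_r$ be the union of the first sheet and $\pi^{-1}(U_r)$. The next theorem solves the problem posed in [K2].

**Theorem 4.** *Let $E$ be any finite gap set, let $\sigma_{\rm ess}(J)=E$, and let $0<r\le\infty$. Then $(P_r)$ holds if and only if:*

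- *(a) $m$ continues meromorphically to $\mathcal S_r$;*
- *(b) $m$ has no poles on $\pi^{-1}(E)$, except for at most simple poles at the band edges;*
- *(c) $m-m\circ\tau$ has no zeros in $\pi^{-1}(U_r)$, except for at most simple zeros at the band edges;*
- *(d) $m$ and $m\circ\tau$ have no common pole in $\pi^{-1}(U_r\setminus E)$.*

For period $p$, the domain $E_R$ of [K2] is $U_r$ with $R=e^{pr}$. The rate $R^{-1}$ in [K2] should therefore be read per period. Our rate is per site.

**Method.** Condition (A3) produces a positive $2\times2$ matrix measure $\Sigma$ on $E$. A contour integral shows that the polynomial solutions of the recurrence for $J$ are orthonormal in $L^2(\Sigma)$ up to exponentially small errors. Orthogonalizing them from $n=+\infty$ constructs $J^\circ$, and a Wronskian identity shows that $J^\circ$ is reflectionless. No parametrization of $\mathcal T_E$ is needed. Orthogonalization from infinity is the idea behind the Marchenko equation; a Hilbert space version for scattering on homogeneous sets appears in [VY].

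Standard potential theory is used as in [Ra].

## 2. Admissible continuations

We use the following standard local form of the Herglotz representation. It follows from the representation of positive harmonic functions on half-discs and the reflection principle.

**(H)** Let $f$ be real and holomorphic on $V\setminus\mathbb R$, with $\operatorname{Im}f$ bounded below on $V\cap\mathbb C_+$. Let $I$ be a finite union of open intervals with $E\subset I\Subset V$. Then
$$f(z)=\int_I\frac{d\nu_f(x)}{x-z}+h_f(z),$$
where $h_f$ is real and holomorphic across $I$. The finite real measure $\nu_f$ is the weak limit on $I$ of $\pi^{-1}\operatorname{Im}f(x+iy)\,dx$ as $y\downarrow0$. The function $f$ has finite nontangential limits a.e. on $I$, and $d\nu_f/dx=\pi^{-1}\operatorname{Im}f(x+i0)$. The singular part of $\nu_f$ is nonnegative, and it vanishes if $\operatorname{Im}f$ is bounded.

Put $\xi=(-1,m)^T$ and $\eta=(-1,m^\sharp)^T$. Direct computation gives $\det M=-\frac14$ and
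$$M=\frac{\xi\eta^T+\eta\xi^T}{2\det(\eta,\xi)},\tag{1}$$
$$M=F\xi\xi^T+\begin{pmatrix}0&-\frac12\\-\frac12&m\end{pmatrix},\tag{2}$$
$$M+\begin{pmatrix}0&\frac12\\ \frac12&0\end{pmatrix}=\begin{pmatrix}m^\sharp&1\\1&1/m\end{pmatrix}^{-1}.\tag{3}$$

Formula (1) is unchanged by rescaling $\xi$ or $\eta$. Locally we may therefore take both vectors holomorphic and nonzero, even at poles. The numerator then never vanishes. Hence (A2) holds exactly when $M$ is holomorphic on $U\setminus E$.

**Lemma 5.** *Let $m^\sharp$ be admissible on $U$. Then $w>0$ and $F(x+i0)=i/(2\pi w(x))$ a.e. on $E$, and*
$$M(z)=\int_E\frac{d\Sigma(x)}{x-z}+H(z).\tag{4}$$
*Here $H$ is real and holomorphic on $U$, and $\Sigma$ is a finite, real, positive semidefinite matrix measure. Its density $D$ satisfies*
$$D>0,\qquad \det D=\frac1{4\pi^2},\qquad M(x+i0)=i\pi D(x)\qquad\text{a.e. on }E.\tag{5}$$

*Proof.* Apply (H) to $\zeta^TM\zeta$ for $\zeta\in\mathbb R^2$, and polarize. Off $E$, the function $M$ is holomorphic and real on the real axis. So the resulting measure $\Sigma$ lives on $E$, and (4) follows.

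The limit $F(x+i0)$ is finite a.e. By (A1), $F(x+i0)\cdot(-2\pi iw(x))=1$ a.e. on $E$. This proves the first assertion. It also gives $M(x+i0)=i\pi D$ with
$$D=\frac1{2\pi^2w}\begin{pmatrix}1&-\operatorname{Re}m\\-\operatorname{Re}m&|m|^2\end{pmatrix}.$$
Since $\operatorname{Im}m=\pi w$, we get (5). The singular part of $\Sigma$ is nonnegative by (H). ∎

**Lemma 6.** *Let $m$ and $m^\circ$ be $m$-functions of matrices with essential spectra in $E$, and put $\xi^\circ=(-1,m^\circ)^T$. Let $T:U\to SL_2(\mathbb C)$ be real and holomorphic, with $T\xi^\circ$ parallel to $\xi$ on $U\setminus\mathbb R$. If $m^\circ$ has an admissible continuation to $U$, then so does $m$, with $M=TM^\circ T^T$.*

*Proof.* By continuity, $T$ maps the line of $\xi^\circ$ to the line of $\xi$ throughout $U\setminus E$. Define $m^\sharp$ by requiring $\eta$ to be parallel to $T\eta^\circ$. Then (A1) holds because $T$ is real on $E$, and (A2) holds because $T$ is invertible.

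Formula (1) gives $M=TM^\circ T^T$. By (4), this differs from $\int_E(x-z)^{-1}T(x)\,d\Sigma^\circ(x)\,T(x)^T$ by a function holomorphic on $U$. Hence (A3) holds. ∎

**Lemma 7.** *Let $J^\circ$ be a two-sided Jacobi matrix with $\sigma(J^\circ)\subset E$, and put $a=a_0^\circ$. Let $D^\circ$ be the density of its matrix spectral measure for $\delta_0,\delta_1$. Then*
$$J^\circ\in\mathcal T_E\iff\det D^\circ=(2\pi a)^{-2}\ \text{ a.e. on }E.$$
*In this case $a_n^\circ\ge|E|/2\pi$ for all $n$. Moreover, $1/(a^2m_-)$ is an admissible continuation of $m_+$ to $\mathbb C$, with*
$$F^\circ(z)=a^2\langle\delta_0,(J^\circ-z)^{-1}\delta_0\rangle.$$

*Proof.* Let $\mathbf G$ be the block of $(J^\circ-z)^{-1}$ with indices $0,1$. The Schur complement formula gives
$$\mathbf G^{-1}=\begin{pmatrix}1/m_-&a\\a&1/m_+\end{pmatrix}.$$
From $\operatorname{Im}\mathbf G=-\mathbf G^*\operatorname{Im}(\mathbf G^{-1})\mathbf G$ we get
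$$1-4a^2\det\operatorname{Im}\mathbf G=1-\frac{4a^2\operatorname{Im}m_+\operatorname{Im}m_-}{|1-a^2m_+m_-|^2}=\frac{|1-a^2\overline{m_+}m_-|^2}{|1-a^2m_+m_-|^2}.$$
The function $1-a^2m_+m_-=m_+/\mathbf G_{11}$ has finite nonzero boundary values a.e. This proves the equivalence.

Now let $J^\circ\in\mathcal T_E$. Then
$$\frac{|E|}{2\pi a}=\int_E\sqrt{\det D^\circ}\,dx\le\frac12\int\operatorname{tr}D^\circ\,dx\le1,$$
and shift invariance gives the bound for every $a_n^\circ$.

For the pair $m_+$, $1/(a^2m_-)$, condition (A1) is the reflectionless property. By (3), the corresponding matrix $M^\circ$ equals $\operatorname{diag}(a,1)\,\mathbf G\operatorname{diag}(a,1)$ up to a constant real off-diagonal matrix. So $M^\circ$ is holomorphic off $E$ and has nonnegative imaginary part on $\mathbb C_+$. This gives (A2), (A3) and the formula for $F^\circ$. ∎

## 3. Growth and decay of solutions

Put $a_0=1$. Define vector polynomials $v_n=(-Q_n,P_n)^T$ by $v_0=(1,0)^T$, $v_1=(0,1)^T$ and
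$$zv_n=a_{n-1}v_{n-1}+b_nv_n+a_nv_{n+1}\qquad(n\ge1).\tag{6}$$
Then $a_n\det(v_n,v_{n+1})=1$. For $n\geq 1$, $P_n$ is the orthonormal polynomial of degree $n-1$ for $\mu$. The Weyl solution is
$$\psi_n(z)=v_n(z)^T\xi(z)=\int\frac{P_n(x)}{x-z}\,d\mu(x)\qquad(n\ge1).$$

The transfer matrices are
$$T_n=A_n\cdots A_1,\qquad A_n=\begin{pmatrix}0&a_n\\-1/a_n&(z-b_n)/a_n\end{pmatrix}.$$
The rows of $T_n$ are $a_nv_n^T$ and $v_{n+1}^T$. Since $\det T_n=1$, we have $\|T_n^{-1}\|=\|T_n\|$. For nonreal $z$, the sequence $(T_n\zeta)_n$ is square summable exactly when $\zeta$ is a multiple of $\xi$.

The next lemma is a version of Ullman's regularity criterion [ST].

**Lemma 8.** *Suppose $w>0$ a.e. on $E$.*

1. *We have $\inf a_n>0$, and $\|v_n(x)\|=O(n)$ for a.e. $x\in E$.*
2. *Suppose $E$ is thick or $r=\infty$. For each compact $L\subset U_r$ there are $s<r$ and $C$ such that $\|T_n\|\le Ce^{sn}$ on $L$.*

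*Proof.* (1) If $\inf a_n=0$, a trace class perturbation splits $J$ into finite blocks. By the Kato–Rosenblum theorem, $J$ then has no absolutely continuous spectrum, a contradiction.

Since $\sum n^{-2}\int P_n^2\,d\mu<\infty$, we have $P_n(x)=O(n)$ a.e. on $E$. The polynomials $a_1Q_{n+1}$ are orthonormal for the once-stripped matrix. Its spectral density $w/(a_1^2|m|^2)$ is positive a.e. on $E$, so the same argument applies to $Q_n$.

(2) The functions $u_n=n^{-1}\log\|T_n\|$ are subharmonic and satisfy $0\le u_n\le\log^+|z|+C$. This settles $r=\infty$.

Let $E$ be thick, and let $u$ be the upper semicontinuous regularization of $\limsup u_n$. By the Brelot–Cartan theorem, $u$ is subharmonic and equals $\limsup u_n$ off a polar set. Polar subsets of $\mathbb R$ have length zero. By part (1), therefore, $u=0$ on $E\setminus Z$ for some Borel null set $Z$.

The maximum principle gives $u\le G_X$ for every nonpolar compact $X\subset E\setminus Z$. Choose such sets $X_j$ with $\operatorname{cap}X_j\to\operatorname{cap}E$. The functions $G_{X_j}-G$ are nonnegative and harmonic on $(\mathbb C\cup\{\infty\})\setminus E$, and their values at infinity tend to $0$. By Harnack's inequality, $u\le G$ off $E$. Averaging over small discs gives $u\le G$ everywhere.

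Hartogs' lemma now yields $\limsup_n\max_Lu_n\le\max_LG<r$. ∎

For decay, let $t$ be a polynomial of degree at most $n-1$. Orthogonality gives $t(z)\psi_n(z)=\int t(x)P_n(x)(x-z)^{-1}d\mu(x)$. Hence
$$|\psi_n(z)|\le\frac{\|t\|_{L^2(\mu)}}{|t(z)|\operatorname{dist}(z,\sigma(J))}.\tag{7}$$

The monic Fekete polynomials $t_n$ of a nonpolar compact set $Y\subset\mathbb R$ satisfy [Ra, §5.5]
$$\max_Y|t_n|^{1/n}\to\operatorname{cap}Y,\qquad \Big(\frac{|t_n(z)|}{\max_Y|t_n|}\Big)^{1/n}\to e^{G_Y(z)},$$
the latter locally uniformly off $Y$.

If $\sigma_{\rm ess}(J)\subset E$, then $Y=E\cup\sigma(J)$ differs from $E$ by a countable set, so $G_Y=G$. Thus (7) gives, for compact $L\subset\mathbb C\setminus Y$,
$$\max_L|\psi_n|=O(e^{-sn})\qquad\text{whenever }s<\min_LG.\tag{8}$$

At an eigenvalue $\lambda\notin E$ with mass $\mu_\lambda$, the residue of $\psi_n$ is $-\mu_\lambda P_n(\lambda)$. So a bound on $\psi_n$ along a small circle around $\lambda$ gives the same bound on $P_n(\lambda)$, up to a constant.

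## 4. Construction of the reflectionless matrix

In this section $m^\sharp$ is admissible on an open set $U\supset E$. Let $\mathcal H=L^2(\Sigma)$ be the real Hilbert space with inner product $\langle f,g\rangle=\int f^Td\Sigma\,g$. Put
$$K_{nk}=\langle v_n,v_k\rangle-\delta_{nk}\qquad(n,k\ge1).$$

**Lemma 9.** *Let $\Omega$ be open with smooth boundary, with $E\subset\Omega\Subset U$ and $\partial\Omega\cap\sigma(J)=\emptyset$. Then*
$$K_{nk}=-\frac1{2\pi i}\oint_{\partial\Omega}F\psi_n\psi_k\,dz-\sum_{\lambda\in\sigma(J)\setminus\Omega}\mu_\lambda P_n(\lambda)P_k(\lambda),\tag{9}$$
*and the sum is finite.*

*Proof.* The sum is finite because $\sigma_{\rm ess}(J)\subset\Omega$. By (2),
$$v_n^TMv_k=F\psi_n\psi_k+mP_nP_k+\text{a polynomial}.$$
Apply $-\frac1{2\pi i}\oint_{\partial\Omega}$. By (4), the left side gives $\langle v_n,v_k\rangle$. The term $mP_nP_k$ gives $\int_\Omega P_nP_k\,d\mu$, which is $\delta_{nk}$ minus the sum in (9). ∎

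**Proposition 10.** *Suppose $|K_{nk}|\le Ce^{-s(n+k)}$ for some $s>0$. Then there is $J^\circ\in\mathcal T_E$, the same for all such $s$, with*
$$\frac{a_n^\circ}{a_n}=1+\tfrac12(K_{nn}-K_{n+1,n+1})+O(e^{-4sn}),$$
$$b_n^\circ-b_n=a_{n-1}K_{n-1,n}-a_nK_{n,n+1}+O(e^{-4sn}).$$
*In particular, $|a_n-a_n^\circ|+|b_n-b_n^\circ|=O(e^{-2sn})$. If $K$ has finitely many nonzero entries, these differences vanish for large $n$.*

*Proof.* **Step 1: orthogonalization from infinity.** Let $K^{(n)}=(K_{jk})_{j,k\ge n}$. Its Hilbert–Schmidt norm is $O(e^{-2sn})$. Let $N$ be the least index with $\|K^{(N)}\|\le\frac12$. Neither $N$ nor any object constructed below depends on $s$.

For $n\ge N$, the Gram matrix of $(v_k)_{k\ge n}$ is $1+K^{(n)}$. These vectors therefore form a Riesz basis of their closed span $\mathcal H_n$. Let
$$f_n=v_n+\sum_{k>n}c_{nk}v_k$$
be the component of $v_n$ orthogonal to $\mathcal H_{n+1}$. Then $\mathcal H_n=\mathbb Rf_n\oplus\mathcal H_{n+1}$, and
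$$c_{nk}+\sum_{j>n}K_{kj}c_{nj}=-K_{nk}\qquad(k>n).$$
Inverting $1+K^{(n+1)}$ gives $\|(c_{nk})_k\|_{\ell^2}=O(e^{-2sn})$. Substituting this bound into the equation, and using $\|f_n\|^2=\langle f_n,v_n\rangle$, we get
$$c_{nk}=-K_{nk}+O(e^{-sk-3sn}),\qquad\|f_n\|^2=1+K_{nn}+O(e^{-4sn}).\tag{10}$$
Put $e_n=f_n/\|f_n\|$. These vectors are orthonormal.

**Step 2: the recurrence.** Multiplication by $x$ is bounded and self-adjoint on $\mathcal H$. By (6), $x\mathcal H_{n+1}\subset\mathcal H_n$. For $n>N$ it follows that $xe_n\in\mathcal H_{n-1}$ and $xe_n\perp\mathcal H_{n+2}$. Hence
$$xe_n=a^\circ_{n-1}e_{n-1}+b_n^\circ e_n+a_n^\circ e_{n+1},\tag{11}$$
where $a_n^\circ=\langle e_n,xe_{n+1}\rangle$ and $b_n^\circ=\langle e_n,xe_n\rangle$. Comparing the coefficients of $v_{n-1}$ and $v_n$ in (11) gives
$$a_{n-1}^\circ=a_{n-1}\frac{\|f_{n-1}\|}{\|f_n\|}>0,\qquad b_n^\circ=b_n+a_nc_{n,n+1}-a_{n-1}c_{n-1,n}.$$
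Together with (10), this proves the asymptotic formulas. If $K$ has finitely many nonzero entries, then $f_n=e_n=v_n$ for large $n$, and the coefficients eventually agree.

**Step 3: the Wronskian.** By (5), $D>0$ a.e. on $E$. So elements of $\mathcal H$ have well-defined values in $\mathbb R^2$ Lebesgue-a.e. on $E$, and norm convergence implies a.e. convergence along a subsequence. By (10) and Lemma 8(1), for a.e. $x\in E$,
$$v_n(x)=O(n),\qquad e_n(x)=v_n(x)+O(ne^{-2sn}).$$
By (11), $a_n^\circ\det(e_n(x),e_{n+1}(x))$ is independent of $n\ge N$. Letting $n\to\infty$ and using $a_n\det(v_n,v_{n+1})=1$, we obtain
$$a_n^\circ\det(e_n(x),e_{n+1}(x))=1\quad\text{for a.e. }x\in E.\tag{12}$$

**Step 4: extension to the left.** Suppose that orthonormal vectors $(e_k)_{k\ge n}$ satisfy (11) at all indices greater than $n$, and (12) at index $n$. This is the case for $n=N$. Put
$$b_n^\circ=\langle e_n,xe_n\rangle,\qquad y=xe_n-b_n^\circ e_n-a_n^\circ e_{n+1}.$$
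By self-adjointness and (11), $y\perp e_k$ for all $k\ge n$. Also $\det(y,e_n)=a_n^\circ\det(e_n,e_{n+1})=1$ a.e. on $E$, so $y\ne0$.

Set $a_{n-1}^\circ=\|y\|$ and $e_{n-1}=y/\|y\|$. Then (11) holds at index $n$ and (12) at index $n-1$. By induction we obtain an orthonormal family $(e_n)_{n\in\mathbb Z}$ satisfying (11) and (12) for all $n$.

**Step 5: the matrix is reflectionless.** The closed span of the $e_n$ is invariant under multiplication by $x$. The restriction to this span is a two-sided Jacobi matrix $J^\circ$. Since $\Sigma$ lives on $E$, we have $\sigma(J^\circ)\subset E$.

Let $\Phi(x)$ be the matrix with columns $e_0(x)$ and $e_1(x)$. The matrix spectral measure of $J^\circ$ for $\delta_0,\delta_1$ is $\Phi^Td\Sigma\,\Phi$. By (5) and (12), its density has determinant
$$(\det\Phi)^2\det D=(2\pi a_0^\circ)^{-2}\quad\text{a.e. on }E.$$
Lemma 7 gives $J^\circ\in\mathcal T_E$. ∎

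## 5. Proof of Theorem 1

**$(M_r)\Rightarrow(P_r)$, for every $E$.** Fix $0<s<r$. Choose $s'$ with $\max(s,r_E)<s'<r$ that is neither a critical value of $G$ off $E$ nor the value of $G$ at an eigenvalue of $J$. Only countably many values are excluded.

Then $\Omega=U_{s'}$ satisfies the hypotheses of Lemma 9, and $G\ge s'$ outside $\Omega$. By (8) and the remark following it, $\psi_n=O(e^{-sn})$ on $\partial\Omega$, and $P_n(\lambda)=O(e^{-sn})$ for each $\lambda$ occurring in (9). Hence $K_{nk}=O(e^{-s(n+k)})$.

Proposition 10 gives a single $J^\circ\in\mathcal T_E$ that works for all $s<r$. This is $(P_r)$.

**$(P_r)\Rightarrow(M_r)$, if $E$ is thick or $r=\infty$.** The difference $J-J_+^\circ$ is trace class, so $\sigma_{\rm ess}(J)\subset E$. By Lemmas 7 and 5, the spectral density of $J_+^\circ$ is positive a.e. on $E$. By the Kato–Rosenblum theorem, so is $w$. Thus Lemma 8 applies to both matrices.

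Given a compact set $L\subset U_r$, we can therefore choose $0<s<s'<r$ such that on $L$
$$\|T_n\|+\|T_n^\circ\|\le Ce^{sn},\qquad\|A_n-A_n^\circ\|\le Ce^{-2s'n}.$$
It follows that
$$T_{k+1}^{-1}T_{k+1}^\circ-T_k^{-1}T_k^\circ=T_{k+1}^{-1}(A_{k+1}^\circ-A_{k+1})T_k^\circ=O(e^{-2(s'-s)k}).$$
So $T=\lim T_n^{-1}T_n^\circ$ exists locally uniformly on $U_r$. It is real and holomorphic, with determinant $1$.

Let $z\in L$ be nonreal, and put $\xi^\circ=(-1,m_+(z))^T$. The sequence $T_k^\circ\xi^\circ$ is square summable, hence bounded. Therefore
$$T_nT\xi^\circ=T_n^\circ\xi^\circ+T_n\sum_{k\ge n}T_{k+1}^{-1}(A^\circ_{k+1}-A_{k+1})T_k^\circ\xi^\circ=T_n^\circ\xi^\circ+O(e^{-2(s'-s)n}).$$
This sequence is square summable, so $T\xi^\circ$ is parallel to $\xi$. Lemmas 7 and 6 give $(M_r)$.

**Part 3.** If the coefficients eventually agree, then $T$ is a polynomial. Since $M^\circ$ is bounded at infinity, $M=TM^\circ T^T$ has polynomial growth.

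Conversely, suppose $(M_\infty)$ holds and $F=O(|z|^d)$. We have $\psi_n=O(|z|^{-n})$ at infinity. Taking large discs in (9) gives $K_{nk}=0$ for $n+k>d+1$. Proposition 10 completes the proof. ∎

## 6. Proof of Theorem 2

We use [PR2, Proposition 3.1], which gives the following. Suppose two-sided Jacobi matrices $J_j$ have spectra in $E$, are reflectionless on sets $X_j$ with $|E\setminus X_j|\to0$, and converge entrywise. Then the limit has spectrum in $E$ and is reflectionless on $E$.

Suppose $E$ is not thick. Choose a Borel null set $Z$ and a number $c$ with
$$\operatorname{cap}(E\setminus Z)<c<\operatorname{cap}E.$$

**Step 1: there is $J^\circ\in\mathcal T_E$ with $a_1^\circ\cdots a_n^\circ\le c^n$ for all $n$.** Choose compact sets $X_j\subset E\setminus Z$ with $|X_j|\ge|E|/2$ and $|E\setminus X_j|\to0$. Choose $J_j\in\mathcal T_{X_j}$. For a monic polynomial $t$ of degree $n$, the coefficients of $J_j$ satisfy
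$$a_1\cdots a_n=\langle\delta_{n+1},t(J_j)\delta_1\rangle\le\max_{X_j}|t|.$$
Taking Fekete polynomials shows that $a_1\cdots a_n/c^n\to0$. This sequence therefore attains its maximum over $n\ge0$ at some index $k$. After shifting $J_j$ by $k$, we have $a_1\cdots a_n\le c^n$ for all $n$.

Let $J^\circ$ be an entrywise limit of a subsequence of the shifted matrices. Its off-diagonal entries are at least $|E|/4\pi$ by Lemma 7. By the quoted result, $J^\circ\in\mathcal T_E$.

**Step 2: add a point mass.** Let $E\subset[-B,B]$, and let $\mu^\circ$ be the spectral measure of $J_+^\circ$. It is supported in $[-B,B]$. Its monic orthogonal polynomials $p_n$ have zeros in $[-B,B]$ and norms $a_1^\circ\cdots a_n^\circ\le c^n$.

Put $\lambda=ce^r+B+1$, and let $J$ have spectral measure $\mu=\frac12(\mu^\circ+\delta_\lambda)$. Lemma 6, with
$$T(z)=\frac1{\sqrt2}\begin{pmatrix}2&0\\(z-\lambda)^{-1}&1\end{pmatrix},$$
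shows that $m$ has an admissible continuation to $\{|z|<\lambda\}$.

Take $t(x)=(x-\lambda)p_{n-2}(x)$ in (7). Then $\|t\|_{L^2(\mu)}=O(c^n)$. On both circles $|z|=\lambda-1$ and $|z-\lambda|=1$ we have $|t(z)|\ge(ce^r)^{n-2}$. So $\psi_n=O(e^{-rn})$ on both circles, and $P_n(\lambda)=O(e^{-rn})$.

Lemma 9 with $\Omega=\{|z|<\lambda-1\}$ gives $K_{nk}=O(e^{-r(n+k)})$. By Proposition 10, $J$ satisfies $(P_r)$.

**Step 3: $(M_r)$ fails.** Since $c<\operatorname{cap}E$, for all large $r$ and all $|z|\le\lambda$ we have
$$G(z)\le\log\frac{ce^r+2B+1}{\operatorname{cap}E}<r.$$
So $U_r$ contains a disc about $0$ of radius greater than $\lambda$.

Suppose $(M_r)$ holds. Since $w=w^\circ/2$, Lemma 5 shows that $F$ and $2F^\circ$ have the same nontangential limits a.e. on $E$. By Privalov's uniqueness theorem they agree on the upper half of the disc, and hence at $\lambda$.

By Lemma 7, $F^\circ(\lambda)<0$. But $m$ has a pole at $\lambda$, so (A2) forces $F(\lambda)=0$. This is a contradiction. ∎

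## 7. Proof of Theorem 3

In this section $E$ is weakly homogeneous.

**Thickness and regularity.** Let $Z$ be a Borel null set. Choose increasing compact sets $X_j\subset E\setminus Z$ of positive length whose union has full measure in $E$. The functions $G_{X_j}$ decrease to a subharmonic function $u\ge G$. Since $G_{X_j}$ vanishes on $X_j$ off a polar set, $u=0$ a.e. on $E$.

Suppose $u(x_0)>0$ for some $x_0\in E$. Then the set $\{u<u(x_0)/2\}$ is thin at $x_0$ in the sense of potential theory. By Wiener's criterion and the inequality $|S|\le4\operatorname{cap}S$ for $S\subset\mathbb R$ [Ra, Theorems 5.4.1 and 5.3.2], its intersection with $\mathbb R$ has density zero at $x_0$. This contradicts weak homogeneity.

So $u=0$ on $E$, and the maximum principle gives $u=G$. Hence $r_E=0$ and $\operatorname{cap}X_j\to\operatorname{cap}E$.

We need two more lemmas.

**Lemma 11.** *Let $f(z)=\int(x-z)^{-1}d\nu(x)+g(z)$. Here $\nu$ is a finite positive scalar or matrix measure, and $g$ is real and holomorphic in a neighbourhood of $E$, with $g=g^T$ in the matrix case. Suppose $d\nu\ge\omega1_E\,dx$ for a scalar function $\omega>0$ with $1/\omega\in L^1(E)$. Then $\operatorname{Im}f>0$ near $E$.*

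*Proof.* The function $\Lambda(z)=\int_E|x-z|^{-1}dx$ is lower semicontinuous. It is infinite on $E$, since $\Lambda(x_0)<\infty$ would force $E$ to have density zero at $x_0$. By the Cauchy–Schwarz inequality, near $E$,
$$\frac{\operatorname{Im}f(z)}{\operatorname{Im}z}\ge\int_E\frac{\omega(x)\,dx}{|x-z|^2}-C\ge\frac{\Lambda(z)^2}{\|1/\omega\|_{L^1(E)}}-C.$$
The right side is positive on a neighbourhood of $E$. ∎

**Lemma 12.** *In (H), suppose $\operatorname{Im}f>0$ on $V\cap\mathbb C_+$ and $\operatorname{Re}f(x+i0)=0$ a.e. on $E$. Then*
$$f(z)=e^{g(z)}\exp\int_I\frac{\theta(x)\,dx}{x-z},\qquad\theta(x)=\frac1\pi\arg f(x+i0),\tag{13}$$
*where $g$ is real and holomorphic across $I$. Moreover, $\nu_f$ has no singular part on $E$.*

*Proof.* Formula (13) is (H) applied to $\log f$. The second factor $f_1$ in (13) is a Herglotz function with $\operatorname{Re}f_1(x+i0)=0$ a.e. on $E$. Poltoratski and Remling [PR1, Corollary 2.3] proved that the measure of any such function has no singular part on a weakly homogeneous set $E$. Since $\nu_f=e^g\nu_{f_1}$ on $I$, the lemma follows. ∎

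**Equivalence of (A3) and (A3′).** By (3), at a point of $\mathbb C_+$ we have $\operatorname{Im}M>0$ if and only if $m^\sharp$ is finite with $\operatorname{Im}m^\sharp<0$. So (A3′) implies (A3).

Conversely, let $m^\sharp$ be admissible. By (5), the smaller eigenvalue of $D$ is at least $\omega=(4\pi^2\operatorname{tr}D)^{-1}$, and $1/\omega\in L^1(E)$. Lemma 11 applied to (4) gives $\operatorname{Im}M>0$ near $E$. Hence (A3′) holds.

By Theorem 1, it remains to show that $(M_r)$ is equivalent to (S1)–(S3).

**$(M_r)\Rightarrow$ (S1)–(S3).** By (A3′), near $E$ we have
$$\operatorname{Im}(-1/F)=\operatorname{Im}m-\operatorname{Im}m^\sharp>\operatorname{Im}m>0.$$
So Lemma 12 applies to both $F$ and $-1/F$, and $\mu\le\nu_{-1/F}$ on $I$. Hence $\mu$ has no singular part on $E$, which gives (S1).

Similarly, $d\nu_F=(2\pi^2w)^{-1}1_E\,dx$. Thus $1/w\in L^1(E)$, and by (4) the function $F$ has the form given in (S3). The identity $\operatorname{Re}F(x+i0)=0$ is then (S2).

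At a mass point $\lambda\in U_r$, the function $m^\sharp$ is finite by (A2). So $1/F=m^\sharp-m$ has a simple pole with residue $\mu_\lambda$. This is (S3).

**(S1)–(S3) $\Rightarrow(M_r)$.** By (S1), $\sigma_{\rm ess}(J)\subset E$. Define $m^\sharp=m+1/F$, with $F$ as in (S3). By (S2), $F(x+i0)=i/(2\pi w(x))$ a.e. on $E$, which gives (A1).

Where $m$ is finite, $m^\sharp\ne m$ because $F$ is finite. At the poles of $m$, (S3) makes $m^\sharp$ finite. So (A2) holds.

Lemma 11 with $\omega=(2\pi^2w)^{-1}$ gives $\operatorname{Im}F>0$ near $E$. So (H) applies to $-1/F$, with a positive measure $\nu$ on $I$. This measure has density $2w$ on $E$, and it has mass $1/F'(\lambda)=\mu_\lambda$ at each mass point $\lambda\in I$ of $\mu$. By (S1), $d\nu-d\mu\ge w1_E\,dx$ on $I$. Moreover,
$$-m^\sharp=-\frac1F-m=\int_I\frac{d(\nu-\mu)(x)}{x-z}+g(z),$$
with $g$ real and holomorphic in a neighbourhood of $E$. Lemma 11 with $\omega=w$ gives (A3′). ∎

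## 8. Proof of Theorem 4

A finite gap set is weakly homogeneous. By Theorems 1 and 3, it suffices to show that (a)–(d) are equivalent to $(M_r)$. By the minimum principle, each component of $U_r$ contains a band. In particular, $\mathcal S_r$ is connected.

**(a)–(d) $\Rightarrow(M_r)$.** Let $m^\sharp(z)$ be the value of $m$ on the second sheet over $z$. This function is real by the identity theorem. Condition (A1) expresses the gluing of the sheets, and (A2) follows from (c) and (d). We check (A3′) near each point of $E$.

At an interior point $x$ of a band, $m(x+i0)$ is finite by (b) and nonreal by (c). So $\operatorname{Im}m^\sharp(x+i0)<0$, and the inequality persists nearby.

At an edge $x_0$, choose the local coordinate $t$ with $t^2=\pm(z-x_0)$ that is real on the adjacent part of $\mathbb R\setminus E$. Then $m=\varphi(t)$ and $m^\sharp=\varphi(-t)$, where $\varphi$ has real Laurent coefficients. By (b) and (c), either $\varphi$ has a simple pole at $0$, or it is holomorphic there with $\varphi'(0)\ne0$.

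In both cases $\varphi$ is injective near $0$. Being real, it maps the upper and lower halves of a small disc into opposite half-planes. So $\operatorname{Im}m$ and $\operatorname{Im}m^\sharp$ have opposite signs for nonreal $z$ near $x_0$. This proves (A3′).

**$(M_r)\Rightarrow$ (a)–(d).** Let $q$ be the monic polynomial with simple zeros at the band edges, and fix the real branch of $\sqrt q$ on $\mathbb C\setminus E$ that is positive to the right of $E$.

We showed in Section 7 that $\operatorname{Im}M>0$ near $E$. By (5), Lemma 12 therefore applies to $f=\zeta^TM\zeta$ for each $\zeta\in\mathbb R^2\setminus\{0\}$.

In (13) we have $\theta=\frac12$ a.e. on the bands. On each interval of $I\setminus E$, the function $f$ is real, holomorphic and strictly increasing. So $\theta$ is identically $0$ or identically $1$ just outside each edge $x_0$. By (13), near $x_0$ the function $f$ is $(z-x_0)^{\pm1/2}$ times a nonvanishing holomorphic function. It follows from (13) that $\sqrt q\,f$ extends holomorphically across all of $E$. It has no zeros inside the bands and at most simple zeros, in the variable $z$, at the edges.

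By polarization,
$$\sqrt q\,M=\begin{pmatrix}\alpha&\beta\\\beta&\gamma\end{pmatrix}$$
is holomorphic on $U_r$, and $\alpha$ has the zero properties just described. Since $\det M=-\frac14$, we have $\beta^2-\alpha\gamma=q/4$. The definition of $M$ gives
$$m=\frac{-\beta-\frac12\sqrt q}{\alpha},\qquad m^\sharp=\frac{-\beta+\frac12\sqrt q}{\alpha}.$$
This proves (a), with $m^\sharp=m\circ\tau$. The identity $m^\sharp-m=\sqrt q/\alpha$ gives (c), and (A2) gives (d).

Finally, a pole of $m$ over $E$ can occur only at an edge $x_0$ with $\alpha(x_0)=0$. There $\beta(x_0)=0$ as well. In the local coordinate, the numerator of $m$ then has a simple zero and the denominator has a double zero. The pole is therefore simple, which proves (b). ∎

## References

[Ch] J. S. Christiansen, *Szegő's theorem on Parreau–Widom sets*, Adv. Math. 229 (2012), 1180–1204.

[DKS] D. Damanik, R. Killip, B. Simon, *Perturbations of orthogonal polynomials with periodic recursion coefficients*, Ann. of Math. 171 (2010), 1931–2010.

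[DS] D. Damanik, B. Simon, *Jost functions and Jost solutions for Jacobi matrices, II. Decay and analyticity*, Int. Math. Res. Not. (2006), Art. ID 19396.

[Ge] J. S. Geronimo, *Scattering theory, orthogonal polynomials, and q-series*, SIAM J. Math. Anal. 25 (1994), 392–419.

[JLP] V. Jakšić, B. Landon, A. Panati, *A note on reflectionless Jacobi matrices*, arXiv:1308.1980.

[K1] R. Kozhan, *Jost asymptotics for matrix orthogonal polynomials on the real line*, Constr. Approx. 36 (2012), 267–309.

[K2] R. Kozhan, *Meromorphic continuations of finite gap Herglotz functions and periodic Jacobi matrices*, arXiv:1210.4627.

[K3] R. Kozhan, *Spectral and resonance problem for perturbations of periodic Jacobi operators*, arXiv:1211.4274.

[K4] R. Kozhan, *Finite range perturbations of finite gap Jacobi and CMV operators*, arXiv:1410.7272.

[PY] F. Peherstorfer, P. Yuditskii, *Asymptotic behavior of polynomials orthonormal on a homogeneous set*, J. Anal. Math. 89 (2003), 113–154.

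[PR1] A. Poltoratski, C. Remling, *Reflectionless Herglotz functions and Jacobi matrices*, Comm. Math. Phys. 288 (2009); preprint version arXiv:0805.4439.

[PR2] A. Poltoratski, C. Remling, *Approximation results for reflectionless Jacobi matrices*, arXiv:1005.2149.

[Ra] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[SY] M. Sodin, P. Yuditskii, *Almost periodic Jacobi matrices with homogeneous spectrum, infinite dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions*, J. Geom. Anal. 7 (1997), 387–435.

[ST] H. Stahl, V. Totik, *General Orthogonal Polynomials*, Cambridge University Press, 1992.

[VY] A. Volberg, P. Yuditskii, *On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length*, arXiv:math/0104156.

[Y] M. L. Yattselev, *Nuttall's theorem with analytic weights on algebraic S-contours*, J. Approx. Theory 190 (2015).
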